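\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\medskip\noindent{\it Proof.~}}{\hfill$\blacksquare$\vskip1em}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\spl}{\mathrm{sl}}
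\newcommand{\syp}{\mathrm{sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dv}{div}

\title{On the normality of the commuting scheme\\ of a symmetric pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scheme defined by the equation $[X,Y]=0$ for the symmetric pairs
whose commuting variety is irreducible. We prove that it is reduced, normal
and Cohen-Macaulay for $(\so_{p+q},\so_p\times\so_q)$, for
$(\spl_{2n},\spl_n\times\spl_n\times\C)$, for $(E_6,\spl_6\times\spl_2)$ and
for $(\spl_6,\syp_6)$. For $(E_6,F_4)$, we prove that the scheme is not
reduced, while the underlying variety is normal with rational singularities.
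Together with earlier results, this decides whether the commuting scheme and
the commuting variety are normal, and whether they are Cohen-Macaulay, for every
symmetric pair except $(\spl_{2n},\syp_{2n})$, $n\geq 4$.
\end{abstract}

\medskip 2020 Mathematics Subject Classification~~17B20, 14L30, 14M05

\section{Introduction and notations}\label{intro}

Let $\theta$ be an involution of a complex semisimple Lie algebra $\fg$, with
eigenspaces $\fk$ and $\fp$ for the eigenvalues $1$ and $-1$. Denote by $K$ the
connected subgroup of the adjoint group with Lie algebra $\fk$. We fix a
Cartan subspace $\fa$ of $\fp$, and we write $r=\dim\fa$ for the rank of the
symmetric pair $(\fg,\fk)$ and $\fm$ for the centralizer of $\fa$ in $\fk$.

Set $S=\C[\fp\times\fp]$, and let $I\subset S$ be the ideal generated by the
coordinates of the map $(X,Y)\mapsto[X,Y]$. The {\it commuting scheme} of
$(\fg,\fk)$ is
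$$
\cX(\fp)=\Spec S/I,
$$
and the {\it commuting variety} $C(\fp)$ is the associated reduced scheme. The
set $C_0=\overline{K.(\fa\times\fa)}$ is the only irreducible component of
$C(\fp)$ of maximal dimension, and this dimension is $\dim\fp+r$
(see \cite{P1,SY}).

The irreducibility of $C(\fp)$ is now completely understood.
\begin{itemize}
\item[-] Richardson \cite{R} proved it for the pairs
$(\mathfrak{h}\times\mathfrak{h},\mathfrak{h})$, and Panyushev \cite{P1,P2} for
the pairs of maximal rank, for $(\spl_{2n},\syp_{2n})$ and for $(E_6,F_4)$.
\item[-] Sabourin and Yu \cite{SY} proved it for
$(\so_{p+2},\so_p\times\so_2)$, and Yakimova \cite{Y} extended their theorem to
$(\so_{p+q},\so_p\times\so_q)$.
\item[-] Panyushev and Yakimova \cite{PY} proved it for
$(\spl_{2n},\spl_n\times\spl_n\times\C)$ and $(E_6,\spl_6\times\spl_2)$.
\item[-] For $\fg$ simple, a pair with irreducible commuting variety is
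isomorphic to one of the above. The last cases were settled by Bulois
\cite[\S4.2]{B}.
\end{itemize}

One then asks whether $I$ is prime, and whether $\cX(\fp)$ is normal and
Cohen-Macaulay. In maximal rank, $\cX(\fp)$ is a normal complete intersection
\cite{P1}. For $(\mathfrak{h}\times\mathfrak{h},\mathfrak{h})$ this was a
long-standing conjecture. Ginzburg \cite{G} showed that the normalization is
Cohen-Macaulay, and Sempliner and Yang \cite{SeY} recently proved the
conjecture by means of the categorical local Langlands correspondence. For the
other pairs of rank at least $2$, the results we know of concern the quotient of
$\cX(\fp)$ by $K$ \cite{NP} and the irregular locus \cite{B}.

In this paper, we prove the following two theorems. The case $q=2$ of the first
one strengthens the main theorem of \cite{SY}.

\begin{theorem}\label{main}
The scheme $\cX(\fp)$ is reduced, irreducible, normal and Cohen-Macaulay for
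the following pairs:
\begin{enumerate}
\item $(\so_{p+q},\so_p\times\so_q)$, where $p\geq q\geq 1$ and $p+q\geq 3$;
\item $(\spl_{2n},\spl_n\times\spl_n\times\C)$, where $n\geq 1$, and
$(E_6,\spl_6\times\spl_2)$;
\item $(\spl_6,\syp_6)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{counter}
For the pair $(E_6,F_4)$, the scheme $\cX(\fp)$ is irreducible, but it is
neither reduced nor Cohen-Macaulay. The variety $C(\fp)$ is normal and has
rational singularities.
\end{theorem}

So the theorem of Sempliner and Yang does not extend to all the symmetric pairs
with irreducible commuting variety.

A reducible $C(\fp)$ is connected and not equidimensional, so neither $C(\fp)$
nor $\cX(\fp)$ can then be normal or Cohen-Macaulay. Since
$(\spl_4,\syp_4)=(\so_6,\so_5)$, the two theorems and the results recalled above
give the following classification.

\begin{corollary}\label{class}
Let $\fg$ be simple, and suppose that $(\fg,\fk)$ is not
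$(\spl_{2n},\syp_{2n})$ with $n\geq 4$.
\begin{enumerate}
\item The variety $C(\fp)$ is normal if and only if it is Cohen-Macaulay, if
and only if it is irreducible.
\item The scheme $\cX(\fp)$ is normal if and only if it is Cohen-Macaulay, if
and only if it is irreducible and $(\fg,\fk)\neq(E_6,F_4)$.
\end{enumerate}
\end{corollary}

We have not been able to treat the pairs $(\spl_{2n},\syp_{2n})$, $n\geq 4$.

In case 1 of Theorem~\ref{main}, we observe that $\cX(\fp)$ is a complete
intersection in a symplectic nullcone. In case 2, we use a trace map to show
that the Koszul complex of the equation $[X,Y]=0$ is a direct summand of a
complex which can be computed by Hodge theory. The use of Hodge modules for
such a purpose is due to Ginzburg \cite{G}; the splitting is what gives
access to the scheme itself rather than to its normalization. The pairs
$(\spl_6,\syp_6)$ and $(E_6,F_4)$ are handled by realizing $C(\fp)$ as a linear
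projection of a cone of highest weight vectors.

We refer to \cite{TY} for the general theory of symmetric pairs. For a
$\theta$-stable subspace $\fv$ of $\fg$, we write $\fv_+=\fv\cap\fk$ and
$\fv_-=\fv\cap\fp$. The plan of the paper is the following.
Section~\ref{regular} reduces normality to the Cohen-Macaulay property, and
Section~\ref{orthogonal} deals with the orthogonal pairs. The results on Koszul
complexes of Section~\ref{koszul} are applied in Section~\ref{quasisplit} to the
pairs of case 2. Section~\ref{ranktwo} is devoted to the rank $2$ pairs
$(\spl_6,\syp_6)$ and $(E_6,F_4)$. The computations needed in
Sections~\ref{quasisplit} and~\ref{ranktwo} are collected in
Section~\ref{computations}.

\section{Regular elements and normality}\label{regular}

An element $X\in\fp$ is {\it $\fp$-regular} if $\dim\fp^X=r$. In that case, the
map $Y\mapsto[X,Y]$ has rank $\dim\fp-r$ on $\fp$. So if $C(\fp)$ is
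irreducible, then $\cX(\fp)$ is smooth at every point $(X,Y)$ such that $X$ or
$Y$ is $\fp$-regular.

\begin{lemma}\label{normal}
Suppose that the restricted root system of $(\fg,\fk)$ is reduced and that
$\cX(\fp)$ is Cohen-Macaulay. Then $\cX(\fp)$ is reduced, irreducible and
normal.
\end{lemma}
\begin{proof}
A Cohen-Macaulay cone is equidimensional, so $C(\fp)=C_0$. By Serre's criterion,
it remains to prove that $\cX(\fp)$ is smooth in codimension $1$.

The space $\fp$ is a finite union of Jordan classes \cite[39.5]{TY}. Let $J$ be
the class of $X=X_s+X_n$, and let $\mathfrak{z}$ be the centre of $\fg^{X_s}$.
The set $C_J$ of commuting pairs whose first term lies in $J$ is irreducible, of
dimension $\dim\fp+\dim\mathfrak{z}_-$ (see \cite[\S2.2]{B}). So we only need to
find a smooth point in $C_J$ when $\dim\mathfrak{z}_-\geq r-1$.

If $X$ is semisimple, it commutes with a $\fp$-regular element, and we are done.
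Otherwise, the semisimple part of $\fg^{X_s}$ defines a pair of rank $1$ with a
reduced root system. Up to a factor on which $\theta$ is trivial, this pair is
$(\so_{m+1},\so_m)$ for some $m$. All the non-zero elements of the
$(-1)$-eigenspace of the latter are regular, so $X$ is $\fp$-regular.
\end{proof}

The pairs in cases 1 and 2 of Theorem~\ref{main} have restricted root systems of
type $B_q$, $D_q$, $C_n$ or $F_4$. For them, it is therefore enough to prove the
Cohen-Macaulay property.

\section{The orthogonal case}\label{orthogonal}

We shall use the following result of Hochster, Jeffries, Pandey and Singh
\cite[\S6]{HJPS}. Let $M$ be a $2q\times p$ matrix of indeterminates, with
$p\geq q$, and let $\Omega$ be the standard symplectic matrix of size $2q$. Then
the quotient of $\C[M]$ by the entries of ${}^tM\Omega M$ is a Cohen-Macaulay
domain of dimension $pq+q(q+1)/2$.

\begin{theorem}\label{so}
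The commuting scheme of $(\so_{p+q},\so_p\times\so_q)$ is Cohen-Macaulay.
\end{theorem}
\begin{proof}
Identify $\fp$ with the space of $p\times q$ matrices, $p\geq q$. The components
of the bracket in $\so_p$ and $\so_q$ give the equations
$$
X\,{}^tY-Y\,{}^tX=0,\qquad {}^tXY-{}^tYX=0 .
$$
If ${}^tM=(X\,|\,Y)$, the first one reads ${}^tM\Omega M=0$. So it defines a
Cohen-Macaulay scheme of dimension $pq+q(q+1)/2$. The second one consists of
$q(q-1)/2$ homogeneous equations. Since $\dim\cX(\fp)=pq+q$, they lower the
dimension by exactly $q(q-1)/2$. Hence they form a regular sequence, and the
result follows.
\end{proof}

\section{Koszul complexes and direct images}\label{koszul}

Using the Killing form, we identify $\Sym(\fp)$ with the ring of polynomials in
the second variable $Y$. In this section and the next, the grading is the one by
the degree in $Y$.

An {\it anchored bundle} on a variety $B$ is a vector bundle $\cA$ with a linear
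map $\cA\to\fp\otimes\cO_B$, called the anchor. It defines a Koszul complex
$$
\Kos(\cA)=\bigl(\cdots\to\Lambda^2\cA\otimes\Sym(\fp)\to\cA\otimes\Sym(\fp)
\to\cO_B\otimes\Sym(\fp)\bigr),
$$
whose last term is in cohomological degree $0$. It is a complex of graded
modules if we give $\cA$ the degree $1$. If $B$ is projective over $\fp$, the
cohomology groups of $R\Gamma(B,\Kos(\cA))$ are finitely generated graded
$S$-modules.

The basic example is $B=\fp$ and $\cA=\fk\otimes\cO_\fp$, with anchor
$\xi\mapsto[\xi,X]$ at the point $X$. The invariance of the Killing form gives
$H^0(\Kos(\fk\otimes\cO_\fp))=S/I$.

\begin{lemma}\label{trace}
Let $f:Z\to B$ be a projective, surjective and generically finite morphism of
smooth irreducible varieties, and $\Ram(f)$ the divisor of its Jacobian. Let
$\cA$, $\cA'$ be anchored bundles on $B$, $Z$, and let $f^*\cA\to\cA'$ be a
generically bijective map compatible with the anchors. Denote by $\Phi$ the
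divisor of its determinant. If $H$ is a divisor on $Z$ such that
$$
0\leq H\leq\Ram(f)-\Phi,
$$
then $\Kos(\cA)$ is a direct summand of $Rf_*\bigl(\Kos(\cA')(H)\bigr)$ in the
derived category of graded $\cO_B\otimes\Sym(\fp)$-modules.
\end{lemma}
\begin{proof}
Identify $f^*\cA$ and $\cA'$ at the generic point. For every $i$, we have
$$
\Lambda^if^*\cA\subset\Lambda^i\cA'\subset(\Lambda^if^*\cA)(\Phi).
$$
Indeed, this can be checked in codimension $1$, where it follows from the theory
of elementary divisors. We obtain inclusions of complexes
$$
f^*\Kos(\cA)\subset\Kos(\cA')(H)\subset f^*\Kos(\cA)\otimes\cO_Z(\Ram(f)).
$$
Now $\cO_Z(\Ram(f))=\omega_{Z/B}$, and we have the trace map
$Rf_*\omega_{Z/B}\to\cO_B$ of Grothendieck duality. By the projection formula,
we get morphisms
$$
\Kos(\cA)\to Rf_*\bigl(\Kos(\cA')(H)\bigr)\to\Kos(\cA).
$$
Their composite is the tensor product of the identity of $\Kos(\cA)$ with
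$$
\cO_B\to Rf_*\cO_Z\to Rf_*\omega_{Z/B}\to\cO_B .
$$
This last map is the multiplication by a regular function. The function is equal
to $\deg f$ where $f$ is finite and \'etale, hence everywhere.
\end{proof}

Let $h:Z\to\fp$ be a projective morphism, where $Z$ is smooth and irreducible,
and let $D$ be a reduced divisor with simple normal crossings on $Z$. The
logarithmic tangent bundle $T_Z(-\log D)$ is anchored by $dh$. Set
$Z^\circ=Z\setminus D$. We recall the following consequence of the work of
Laumon and Saito.

\begin{theorem}\label{saito}
Suppose that $R(h|_{Z^\circ})_*\mathbb{Q}[\dim Z]$ is a perverse sheaf on $\fp$.
Then the complex
$$
R\Gamma\bigl(Z,\Kos(T_Z(-\log D))\otimes\omega_Z(D)\bigr)
$$
has cohomology only in degree $0$, and this $S$-module has projective dimension
at most $\dim\fp$.
\end{theorem}
\begin{proof}
The direct image of the constant Hodge module under $Z^\circ\to Z$ has underlying
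$\mathcal{D}$-module $\omega_Z(*D)$. It has a filtered resolution by
$\Omega^{\dim Z+\bullet}_Z(\log D)\otimes\mathcal{D}_Z$
\cite[Proposition 3.1]{MP}. So its filtered direct image under $h$ is computed by
$\Omega^{\dim Z+\bullet}_Z(\log D)\otimes h^*\mathcal{D}_\fp$, whose associated
graded complex is $\Kos(T_Z(-\log D))\otimes\omega_Z(D)$ (see \cite{L}).

Since $h$ is projective, this direct image is strict
(\cite[Th\'eor\`eme 5.3.1]{S1}, \cite[Theorem 2.14]{S2}). Hence the $i$-th
cohomology group of our complex is $\mathrm{gr}^F\mathcal{M}^i$, where
$\mathcal{M}^i$ is a mixed Hodge module whose underlying perverse sheaf is the
$i$-th perverse cohomology sheaf of $R(h|_{Z^\circ})_*\mathbb{Q}[\dim Z]$. By
assumption, $\mathcal{M}^i=0$ for $i\neq0$. Finally, the associated graded module
of a non-zero mixed Hodge module on $\fp$ is Cohen-Macaulay of dimension
$\dim\fp$ \cite[Lemme 5.1.13]{S1}.
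\end{proof}

\section{The quasi-split case}\label{quasisplit}

In this section, $(\fg,\fk)$ is $(\spl_{2n},\spl_n\times\spl_n\times\C)$ or
$(E_6,\spl_6\times\spl_2)$. These pairs are quasi-split, that is,
$\fm\oplus\fa$ is a Cartan subalgebra of $\fg$. The restricted root system is of
type $C_n$ or $F_4$; long roots have multiplicity $1$ and short roots have
multiplicity $2$.

Let $\fl$ be the centralizer of $\fm$ in $\fg$. Its roots are the long restricted
roots. Thus $\fl=\fm\oplus\fl'$, where $\fl'=[\fl,\fl]$ is of type $A_1^n$ or
$D_4$, and $(\fl',\fl'_+)$ is a pair of maximal rank with Cartan subspace $\fa$.
The product of all the long roots is invariant under the restricted Weyl group,
so it extends to a polynomial $\Delta\in\C[\fp]^K$. Set
$\fp^\circ=\{\Delta\neq0\}$.

Choose a one-parameter subgroup $\lambda$ of $K$, tangent to $\fm$, whose
centralizer in $\fg$ is $\fl$. It defines a $\theta$-stable parabolic subalgebra
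$\fq=\fl\oplus\fu$. Let $L\subset Q$ be the connected subgroups of $K$ with Lie
algebras $\fl_+\subset\fq_+$. For $X\in\fq_-$, the component $X_\fl$ of $X$ in
$\fl_-$ is $\lim_{t\to0}\lambda(t).X$. In particular, $\Delta(X)=\Delta(X_\fl)$.

If $\fv\subset\fg$ is the weight space of a non-zero weight of $\fm$, then a
generic element of $\fa$ acts bijectively on $\fv$ and exchanges $\fv_+$ and
$\fv_-$. So
\begin{equation}\label{balance}
\dim\fv_+=\dim\fv_- .
\end{equation}

\begin{lemma}\label{det}
The representations $\det\fu_+$ and $\det\fu_-$ of $Q$ are isomorphic. The
polynomials
$$
j_+(X)=\det(\ad X:\fu_+\to\fu_-),\qquad j_-(X)=\det(\ad X:\fu_-\to\fu_+)
$$
on $\fq_-$ are non-zero and proportional.
\end{lemma}
\begin{proof}
For $E_6$, the Lie algebra $\fl'_+=\so_4\times\so_4$ is semisimple. So a
character of $Q$ is determined by its restriction to $\fm$, and the first
assertion follows from (\ref{balance}).

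For $\spl_{2n}$, the group $L$ is a maximal torus of $K$. Number its weights
$\varepsilon_i$, $\eta_i$ on the two copies of $\C^n$ so that $\fm$ is defined by
$\varepsilon_i=\eta_i$, $1\leq i\leq n$. For a suitable ordering, the weights of
$\fu_+$ are the $\varepsilon_i-\varepsilon_j$ and $\eta_i-\eta_j$, and those of
$\fu_-$ are the $\varepsilon_i-\eta_j$ and $\eta_i-\varepsilon_j$, where $i<j$.
The two sums are equal.

It follows that $j_\pm$ are $Q$-invariant, so they depend only on $X_\fl$. The
roots of $\fm\oplus\fa$ in $\fu$ come in pairs $\beta\neq\theta\beta$. If
$x_\beta$ is a root vector and $X\in\fa$, then
$[X,x_\beta\pm\theta x_\beta]=\beta(X)(x_\beta\mp\theta x_\beta)$. Hence $j_+$
and $j_-$ are non-zero and proportional on $\fa$. We conclude because $L.\fa$ is
dense in $\fl_-$.
\end{proof}

Set
$$
\cY=K\times^Q\fq_-,\qquad \pi:\cY\to\fp,\quad [k,X]\mapsto k.X .
$$
The morphism $\pi$ is projective, and it is surjective because $\fa\subset\fq_-$.
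By (\ref{balance}), $\dim\cY=\dim\fp$. We write $\Delta$ also for
$\Delta\circ\pi$.

We describe $K$-equivariant bundles on $\cY$ by their fibres at the points
$[1,X]$, $X\in\fq_-$. The tangent space is $(\fk\oplus\fq_-)/\fq_+$, where
$\fq_+$ is embedded by $\xi\mapsto(\xi,-[\xi,X])$, and
\begin{equation}\label{anchor}
d\pi(\xi,\eta)=[\xi,X]+\eta .
\end{equation}
So the Jacobian of $\pi$ is the determinant of $\ad X:\fk/\fq_+\to\fp/\fq_-$,
which by duality is $j_-$. Lemma~\ref{det} shows that $\Ram(\pi)=\dv j_+$ and
that $\omega_\cY$ is trivial.

\begin{lemma}\label{semismall}
The morphism $\pi$ is semismall over $\fp^\circ$. In other words, the part of
$\cY\times_\fp\cY$ lying over $\fp^\circ$ has dimension at most $\dim\fp$.
\end{lemma}
\begin{proof}
Let $T$ be a maximal torus of $L$. Each of the finitely many $K$-orbits in
$K/Q\times K/Q$ contains a point $(Q,wQ)$ with $w\in N_K(T)$. Set
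$\lambda'=w\lambda w^{-1}$ and $\fv=\fq\cap w.\fq$. The part of
$\cY\times_\fp\cY$ over this orbit is a vector bundle with fibre $\fv_-$, of
total dimension $\dim\fk-\dim\fv_++\dim\fv_-$.

Suppose that $\fv_-$ meets $\fp^\circ$. Taking limits along $\lambda$ and then
along $\lambda'$, we find $X\in\fl_-\cap\fp^\circ$ fixed by $\lambda'$. Since
$\Delta(X)\neq0$, the element $X$ is regular semisimple in $\fl$, and its
centralizer in $\fl_+$ is $\fm$. So $\lambda'$ is tangent to $\fm$. Therefore
$\fv$ is the sum of $\fl$ and of some weight spaces of $\fm$. By (\ref{balance}),
$$
\dim\fv_--\dim\fv_+=\dim\fl_--\dim\fl_+=\dim\fp-\dim\fk,
$$
and the lemma follows.
\end{proof}

The next lemma is proved in Section~\ref{computations}.

\begin{lemma}\label{integrable}
The function $|\Delta|^{-1}$ is locally integrable on $\fl_-$, and hence on
$\cY$.
\end{lemma}

Let $P_1,\dots,P_r$ be homogeneous generators of $\C[\fl_-]^L$, and
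$\nabla P_i:\fl_-\to\fl_-$ their gradients. For $X\in\fq_-$, set
$$
W_X=\Bigl\{(\eta,c)\in\fq_-\times\C^r\ ;\ \eta_\fl=\sum_i c_i\nabla P_i(X_\fl)\Bigr\}.
$$
This space contains $\fu_-$, with quotient $\C^r$. We define three equivariant
bundles on $\cY$ by
$$
\cA_X=\frac{\fk\oplus\fu_-}{\fu_+},\qquad
\cB_X=\frac{\fk\oplus\fu_-}{\fm\oplus\fu_+},\qquad
\cT_X=\frac{\fk\oplus W_X}{\fm\oplus\fu_+}.
$$
The denominators are embedded by $\xi\mapsto(\xi,-[\xi,X])$, which makes sense
because $[\fm\oplus\fu_+,\fq_-]\subset\fu_-$. These bundles map naturally to
$T_\cY$, and they are anchored by (\ref{anchor}). We have exact sequences
\begin{equation}\label{sequences}
0\to\fm\otimes\cO_\cY\to\cA\to\cB\to0,\qquad
0\to\cB\to\cT\to\cO_\cY^{\,r}\to0,
\end{equation}
and the anchor vanishes on $\fm\otimes\cO_\cY$.

\begin{lemma}\label{free}
The determinant of $\cT\to T_\cY$ has divisor $\dv\Delta$. The vector fields in
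the image of $\cT$ preserve the ideal $(\Delta)$.
\end{lemma}
\begin{proof}
Both bundles have the subbundle $\fu_-$ and the quotient $\fk/\fq_+$, and our map
is the identity on them. What remains is
$$
\fl'_+\oplus\C^r\to\fl_-,\qquad(\xi,c)\mapsto[\xi,X_\fl]+\sum_ic_i\nabla P_i(X_\fl).
$$
The determinant of this map is $L$-invariant. On $\fa$, it is a multiple of the
product of the positive roots of $\fl'$ by the Jacobian of the $P_i|_\fa$. This
Jacobian is itself a non-zero multiple of the product of the positive roots. So
we obtain $\Delta$, up to a non-zero scalar.

The fields coming from $\fk$ and from $\fu_-$ kill $\Delta$. The restriction of
$\nabla P_i$ to $\fa$ is invariant under the Weyl group of $\fl'$, so it is
tangent to the reflecting hyperplanes. Thus the derivative of $\Delta|_{\fl_-}$
along $\nabla P_i$ is divisible by $\Delta$ in $\C[\fl_-]^L$.
\end{proof}

\begin{proposition}\label{top}
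The complex $R\Gamma(\cY,\Kos(\cT))$ has cohomology only in degree $0$, and this
$S$-module has projective dimension at most $\dim\fp$.
\end{proposition}
\begin{proof}
By Lemma~\ref{integrable}, the divisor of $\Delta$ on $\cY$ is reduced. So the
double cover $\cY'=\{w^2=\Delta\}\subset\cY\times\C$ is irreducible and normal,
and it is smooth where $w\neq0$. Let $Z\to\cY'$ be a functorial log resolution of
the pair $(\cY',\dv w)$ \cite[Chapter 3]{K}. It is projective, it is an
isomorphism over $\{w\neq0\}$, and the reduced preimage $D$ of $\{w=0\}$ has
simple normal crossings. Let $g:Z\to\cY$ be the composite map.

A local vector field $v$ on $\cY$ such that $v(\Delta)=\varphi\Delta$ lifts to
$\cY'$ by the rule $v(w)=\varphi w/2$. Its flow preserves the pair
$(\cY',\dv w)$. By functoriality, $v$ lifts to a vector field on $Z$ tangent to
$D$ (see also \cite[\S4]{GKK}). By Lemma~\ref{free}, we obtain a factorization
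$$
g^*\cT\to T_Z(-\log D)\to g^*T_\cY .
$$
The determinant of the composite has divisor $2\dv w$, and that of the second map
has divisor $\Ram(g)+D$. So the determinant of the first map has divisor
$\Phi=2\dv w-\Ram(g)-D$.

Set $E=\Ram(g)-\dv w$. By Lemma~\ref{integrable} and a change of variables, the
quotient of the Jacobian of $g$ by $w$ is locally square integrable on $Z$. So it
has no pole, and $E\geq0$. Since $\Ram(g)-\Phi=2E+D$, Lemma~\ref{trace} applies
with $H=E+D$. As $\omega_\cY$ is trivial, we have $\cO_Z(H)\simeq\omega_Z(D)$.
Consequently, $R\Gamma(\cY,\Kos(\cT))$ is a direct summand of
$$
R\Gamma\bigl(Z,\Kos(T_Z(-\log D))\otimes\omega_Z(D)\bigr).
$$

Let $h=\pi\circ g$. Then $Z^\circ=Z\setminus D$ is $h^{-1}(\fp^\circ)$, and it is
an \'etale double cover of $\pi^{-1}(\fp^\circ)$. By Lemma~\ref{semismall},
$Z^\circ\to\fp^\circ$ is proper and semismall, so the direct image of
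$\mathbb{Q}[\dim Z]$ on $\fp^\circ$ is perverse. It remains perverse under the
affine open immersion $\fp^\circ\to\fp$. We conclude by Theorem~\ref{saito}.
\end{proof}

\begin{theorem}\label{qs}
The commuting schemes of $(\spl_{2n},\spl_n\times\spl_n\times\C)$ and of
$(E_6,\spl_6\times\spl_2)$ are Cohen-Macaulay.
\end{theorem}
\begin{proof}
1. By (\ref{sequences}), there is a flag
$\cB=\cT_0\subset\cT_1\subset\cdots\subset\cT_r=\cT$ with
$\cT_i/\cT_{i-1}\simeq\cO_\cY$. Set $G_i=R\Gamma(\cY,\Kos(\cT_i))$. We claim that
$G_i$ has cohomology only in degree $0$, and that
$\pd H^0(G_i)\leq\dim\fp-r+i$. For $i=r$, this is Proposition~\ref{top}. Suppose
that it holds for some $i\geq1$.

The quotient of $\Kos(\cT_i)$ by $\Kos(\cT_{i-1})$ is $\Kos(\cT_{i-1})[1]$, with
the grading shifted by one. This gives a long exact sequence
$$
H^{j-1}(G_i)\to H^j(G_{i-1})\stackrel{\psi}{\longrightarrow}H^j(G_{i-1})\to H^j(G_i),
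$$
where $\psi$ is $S$-linear of degree $1$. A finitely generated graded $S$-module
is bounded below, so it vanishes if it has a surjective endomorphism of degree
$1$. Hence $H^j(G_{i-1})=0$ for $j\neq0$, and $N=H^0(G_{i-1})$ fits into an exact
sequence
$$
0\to N\stackrel{\psi}{\longrightarrow}N\to H^0(G_i)\to0 .
$$
For $j\geq\dim\fp-r+i$, we have $\Ext_S^{j+1}(H^0(G_i),S)=0$. So $\psi$ induces
a surjective endomorphism of degree $1$ of $\Ext^j_S(N,S)$, and this module
vanishes. The claim follows by descending induction.
\vskip0.5em

2. By (\ref{sequences}) again, $\Kos(\cA)$ has a finite filtration with graded
pieces $\Lambda^j\fm\otimes\Kos(\cB)[j]$, $j\geq0$. Since $G_0$ has cohomology
only in degree $0$, we deduce that
$$
H^0\bigl(R\Gamma(\cY,\Kos(\cA))\bigr)=H^0(G_0).
$$

3. The natural map $\fk\otimes\cO_\cY\to\cA$ is compatible with the anchors, and
its determinant is $j_+$. Since $\dv j_+=\Ram(\pi)$, Lemma~\ref{trace} applies to
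$\pi$ with $H=0$. Therefore $S/I$ is a direct summand of $H^0(G_0)$, and
$$
\pd S/I\leq\dim\fp-r .
$$
The right-hand side is the codimension of $\cX(\fp)$ in $\fp\times\fp$, so $S/I$
is Cohen-Macaulay.
\end{proof}

\begin{remark}\rm
The argument also applies to $(\mathfrak{h}\times\mathfrak{h},\mathfrak{h})$.
There $\fl=\fm\oplus\fa$, $\Delta=1$, $\cT=T_\cY$, and $\pi$ is the
Grothendieck-Springer map, so no double cover is needed. This gives another
proof, over $\C$, of the theorem of \cite{SeY} for Lie algebras.
\end{remark}

\section{The rank 2 case}\label{ranktwo}

In this section, $(\fg,\fk)$ is $(\spl_6,\syp_6)$ or $(E_6,F_4)$, and we set
$a=4$ or $a=8$ accordingly. By \cite{P2}, $C(\fp)=C_0$.

Let $\mathbb{J}$ be the complexified Jordan algebra of Hermitian $3\times3$
matrices over the quaternions or the octonions. Then $\fk$ is the Lie algebra of
derivations of $\mathbb{J}$, and $\fp$ is the space of traceless elements, of
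dimension $d=3a+2$. We take for $\fa$ the traceless diagonal matrices. For
$x\in\mathbb{J}$, we write $x_0$ for its component in $\fp$ and $x^\sharp$ for its
adjugate.

\begin{proposition}\label{nonreduced}
The commuting scheme of $(E_6,F_4)$ is neither reduced nor Cohen-Macaulay.
\end{proposition}
\begin{proof}
Consider the non-zero $K$-equivariant map
$$
\nu:\fp\times\fp\to\fk,\qquad\nu(X,Y)=[(X^2)_0,Y].
$$
It vanishes on $\fa\times\fa$, hence on $C(\fp)$. Its coordinates span a copy of
$\fk$ in the part of $S$ of bidegree $(2,1)$. The part of $I$ of this bidegree is
a quotient of $\fp\otimes\fk$. But for $F_4$, the decomposition into irreducible
modules is
$$
\mathbf{26}\otimes\mathbf{52}=\mathbf{1053}\oplus\mathbf{273}\oplus\mathbf{26},
$$
in which $\fk=\mathbf{52}$ does not occur. So $I$ is not radical. Since
$\cX(\fp)$ is generically smooth (Section~\ref{regular}), it is not
Cohen-Macaulay.
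\end{proof}

We now recall some facts on the Freudenthal module
$F=\C\oplus\mathbb{J}\oplus\mathbb{J}\oplus\C$ (see \cite{LM}). It is an
irreducible module, with an invariant symplectic form $\omega$, over the Lie
algebra $\mathfrak{f}=\so_{12}$ or $E_7$. Its cone $\Gamma$ of highest weight
vectors has dimension $d+2$, and it is the closure of the set of points
$t(1,x,x^\sharp,\det x)$, $t\in\C$, $x\in\mathbb{J}$. The ring $A=\C[\Gamma]$ is
normal, and the ideal of $\Gamma$ is generated by the quadrics
$\phi_\xi(v)=\omega(\xi v,v)$, $\xi\in\mathfrak{f}$. The centralizer of $\fk$ in
$\mathfrak{f}$ is $\spl(U)$, where $\dim U=2$, and
$$
F=\Sym^3U\oplus(U\otimes\fp),\qquad
\mathfrak{f}=\spl(U)\oplus\fk\oplus(\Sym^2U\otimes\fp).
$$

We identify $U\otimes\fp$ with $\fp\times\fp$, with coordinates $X_j$, $Y_j$,
$1\leq j\leq d$. Let $c_0,\dots,c_3$ be the coordinates on $\Sym^3U$ whose values
at the cube of $(s,t)$ are $s^{3-i}t^i$. Thus $\C[F]$ is the ring
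$P=S[c_0,\dots,c_3]$.

\begin{lemma}\label{projection}
The image of $S$ in $A$ is the coordinate ring of $C(\fp)$.
\end{lemma}
\begin{proof}
Up to the action of $\mathrm{GL}(U)$, which preserves $C(\fp)$, the projection of
$t(1,x,x^\sharp,\det x)$ to $U\otimes\fp$ is $(tx_0,t(x^\sharp)_0)$. A generic $x$
is $K$-conjugate to $H+s\cdot1$, with $H\in\fa$ and $s\in\C$. We then obtain the
pair $(tH,t(H^2)_0-tsH)$. These pairs are dense in $\fa\times\fa$, so the closure
of the projection of $\Gamma$ is $C_0$.
\end{proof}

We shall eliminate the variables $c_i$ by a degeneration, in the spirit of the
study of inner projections in \cite{HK}. The ring $P$ is bigraded by the total
degree and by the degree in the $c_i$, which we call the {\it weight}. For a
bigraded quotient of $P$, the subscript $>0$ denotes the part of positive weight.
The {\it initial form} of a polynomial is its component of highest weight. Let
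$J$ be the ideal of the initial forms of the polynomials vanishing on $\Gamma$.
Then $P/J$ is the graded ring associated to the filtration of $A$ by the weight,
and its part of weight $0$ is $\C[C(\fp)]$.

Consider the matrix
$$
M=\left(\begin{array}{cccccc}
X_1&\cdots&X_d&c_0&c_1&c_2\\
Y_1&\cdots&Y_d&c_1&c_2&c_3
\end{array}\right).
$$
The quotient $\Sigma$ of $P$ by the $2\times2$ minors of $M$ is the coordinate
ring of the cone over a rational normal scroll. It is a domain of dimension
$d+2$. The initial forms of the $\phi_\xi$ are as follows.
\begin{itemize}
\item[-] For $\xi\in\fk$, the $\phi_\xi$ have weight $0$, and they span the
coordinates of $[X,Y]$.
\item[-] For $\xi\in\spl(U)$, the initial forms span the minors of the last three
columns of $M$.
\item[-] For $\xi\in\Sym^2U\otimes\fp$, there is no term of weight $2$, since
$\fk$ acts trivially on $\Sym^3U$. The term of weight $1$ is not identically
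zero, because $\Sym^3U$ is not $\mathfrak{f}$-stable. By Schur's lemma, the
initial forms span the minors $X_jc_{i+1}-Y_jc_i$.
\end{itemize}
Let $J_0\subset J$ be the ideal generated by these forms. The part of weight $0$
of $P/J_0$ is $S/I$.

\begin{lemma}\label{positive}
We have $(P/J_0)_{>0}=(P/J)_{>0}=\Sigma_{>0}$.
\end{lemma}
\begin{proof}
The ideal $J_0$ is contained in the ideal of minors of $M$. The products
$c_i(X_jY_k-X_kY_j)$ belong to the ideal generated by the $X_jc_{i+1}-Y_jc_i$.
Hence $(P/J_0)_{>0}=\Sigma_{>0}$.

Since $\Spec P/J$ is a flat degeneration of $\Gamma$, all its components have
dimension $d+2$. It contains $\Gamma\cap\Sym^3U$, in particular the point
$(1,0,0,0)\in F$. A component through this point is not contained in $\{c=0\}$.
By the first paragraph, it is contained in $\Spec\Sigma$, so it is equal to
$\Spec\Sigma$. Thus $\Sigma$ is a quotient of $P/J$, and the lemma follows.
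\end{proof}

\begin{theorem}\label{rational}
For $(\spl_6,\syp_6)$ and $(E_6,F_4)$, the variety $C(\fp)$ is normal and has
rational singularities. In particular, it is Cohen-Macaulay.
\end{theorem}
\begin{proof}
Since $A$ is normal, the normalization of $\C[C(\fp)]$ is contained in $A$. Let
$f\in A$ have weight $j\geq1$ for the filtration. By Lemma~\ref{positive}, its
symbol is a non-zero element of the domain $\Sigma$. So $f^m$ has weight exactly
$mj$ for all $m$, and $f$ is not integral over the subring of weight $0$. Hence
$C(\fp)$ is normal.

Let $V$ be the closure of $K.\fa$ in the Grassmannian of planes of $\fp$. This is
the variety of reductions of Iliev and Manivel, who proved that it is smooth,
with canonical bundle $\cO_V(-a-1)$ for the Pl\"ucker embedding \cite{IM}. Let
$\widetilde{C}$ be the total space of the sum of two copies of the tautological
bundle of $V$. The natural map $\rho:\widetilde{C}\to C(\fp)$ is projective and
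birational. The canonical bundle of $\widetilde{C}$ is the pull-back of
$\cO_V(1-a)$, so its inverse is generated by global sections. The relative
Kawamata-Viehweg vanishing theorem gives $R^i\rho_*\cO_{\widetilde{C}}=0$ for
$i>0$.
\end{proof}

This completes the proof of Theorem~\ref{counter}. To finish the proof of
Theorem~\ref{main}, it remains to see that $I$ is prime for $(\spl_6,\syp_6)$.

\begin{lemma}\label{syzygy}
The part of positive weight of $\Tor_2^P(P/J_0,\C)$ lies in total degree at most
$3$.
\end{lemma}
\begin{proof}
We use the exact sequence $0\to\Sigma_{>0}\to P/J_0\to S/I\to0$. We have
$$
\Tor_2^P(S/I,\C)=\bigoplus_{j=0}^2\Tor_{2-j}^S(S/I,\C)\otimes\Lambda^j\C^4,
$$
where the $j$-th term has weight $j$. As $I$ is generated by quadrics, the terms
with $j\geq1$ lie in total degree at most $3$.

Let $N$ be the $P$-module with generators $e_1$, $e_2$ and one relation
$ye_1=xe_2$ for each column ${}^t(x,y)$ of $M$. The ideal of minors of $M$ has
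codimension $d+2$, which is the generic value. So $\Sym^3N$ has a free resolution
of length $d+2$, the complex $\mathcal{C}^3$ of \cite[Theorem A2.10]{E}, whose
first three differentials are linear. In particular, $\Sym^3N$ is a
Cohen-Macaulay $\Sigma$-module of dimension $d+2$, hence torsion-free, and it has
rank $1$. The surjection $\Sym^3N\to\Sigma_{>0}$, $e_1^{3-i}e_2^i\mapsto c_i$, is
therefore an isomorphism. It follows that $\Tor_2^P(\Sigma_{>0},\C)$ lies in
total degree $3$.
\end{proof}

\begin{theorem}\label{sp6}
The commuting scheme of $(\spl_6,\syp_6)$ is reduced.
\end{theorem}
\begin{proof}
It is enough to prove that $J=J_0$, since the parts of weight $0$ then give
$S/I=\C[C(\fp)]$. We check in Section~\ref{computations} that $J$ and $J_0$ agree
in total degree at most $3$.

Let $(\phi_i)$ be the quadrics attached to bases of the three summands of
$\mathfrak{f}$. Their initial forms are linearly independent. Let $f$ be a
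non-zero homogeneous polynomial vanishing on $\Gamma$. Write $f=\sum h_i\phi_i$,
with the $h_i$ homogeneous, so that the maximum $e$ of the weights of the
$h_i\phi_i$ is as small as possible. If $f$ has weight $e$, then its initial form
belongs to $J_0$, as required.

Otherwise, the terms of weight $e$ give a syzygy among the initial forms of the
$\phi_i$. By Lemma~\ref{syzygy}, it is a combination of bihomogeneous syzygies
$(s_i)$ which have either weight $0$ or total degree $3$. In the first case, only
the $\phi_\xi$ with $\xi\in\fk$ are involved, so $\sum s_i\phi_i=0$. In the second
case, $\sum s_i\phi_i$ is a cubic vanishing on $\Gamma$, whose weight is smaller
than that of the syzygy. Since $J=J_0$ in degree $3$, we can subtract its initial
forms one after the other. This writes it as $\sum s_i'\phi_i$, where every term
has smaller weight than the syzygy. Substituting these expressions in $f$ lowers
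$e$, a contradiction.
\end{proof}

\section{Explicit computations}\label{computations}

We give here the proof of Lemma~\ref{integrable}, and the verification used in
the proof of Theorem~\ref{sp6}.
\vskip1em

$\bullet$ Proof of Lemma~\ref{integrable}. Let $(\fs,\fs_+)$ be a pair of maximal
rank, where the simple factors of $\fs$ are of type $A_1$, $A_2$, $A_3$ or $D_4$.
Let $\delta$ be the invariant polynomial on $\fs_-$ extending the product of all
the roots, and $N$ the number of roots. We prove by induction on the rank that
$|\delta|^{-1}$ is locally integrable on $\fs_-$. By Fubini's theorem, we may
assume that $\fs$ is simple.

If $X_s\neq0$, then $\fs_-^{X_s}$ is transversal at $X$ to the orbit of $X$. Near
$X$, the restriction of $\delta$ to this subspace is a unit times the
corresponding polynomial for the semisimple part of $\fs^{X_s}$. By induction,
the closed invariant set $\Xi$ where $|\delta|^{-1}$ is not locally integrable
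consists of nilpotent elements.

Suppose that $\Xi\neq\emptyset$, and choose $e\in\Xi$ whose orbit is open in
$\Xi$. Let $(e,h,f)$ be a normal $\spl_2$-triple, with $h=f=0$ if $e=0$. The
transversal slice $e+\fs_-^f$ carries a contracting action of $\C^*$. Its weights
are the $n_i+2$, where the $n_i$ are the eigenvalues of $\ad h$ on $\fs_-^e$, and
$\delta$ has weight $2N$. On the slice, $|\delta|^{-1}$ is locally integrable
away from $e$. Set
$$
\sigma(e)=\sum_i(n_i+2)=\sum_{j\geq0}(j+2)\bigl(\dim\fs_-(j)-\dim\fs_+(j+2)\bigr),
$$
where $\fs_\pm(j)$ are the eigenspaces of $\ad h$. The action of $t\in\C^*$
multiplies the measure $|\delta|^{-1}d\mathrm{vol}$ by $|t|^{2\sigma(e)-2N}$. So
if $\sigma(e)>N$, summing a geometric series shows that $|\delta|^{-1}$ is
integrable near $e$, which is a contradiction. It remains to check that
$\sigma(e)>N$ for all $e$.

For $(\spl_n,\so_n)$ and $e$ of Jordan type $(\mu_1\geq\mu_2\geq\cdots)$, the
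Clebsch-Gordan formula gives
$$
\sigma(e)=\sum_{i\leq j}(\mu_i+1)\mu_j-2 .
$$
For $n=2,3,4$, the minimum is $4$, $9$, $16$, while $N=2$, $6$, $12$.

For $(\so_8,\so_4\times\so_4)$, we have $N=24$, $\fs_-=V_1\otimes V_2$ and
$\fs_+=\Lambda^2V_1\oplus\Lambda^2V_2$, where $\dim V_i=4$. The eigenvalues of
$h$ on $V_1$ and $V_2$ are read off from the signed Young diagram of $e$
\cite[Chapter 9]{CM}. Table 1 lists all the possibilities up to exchanging $V_1$
and $V_2$. An entry $(x,y)$ stands for the eigenvalues $x,y,-y,-x$.
$$
\begin{array}{c}
\begin{array}{|c|c|c|c|}
\hline
\mbox{Jordan type}&V_1&V_2&\sigma(e)\\
\hline
(7,1)&(6,2)&(4,0)&32\\
(5,3)&(4,0)&(2,2)&28\\
(5,1^3)&(4,0)&(2,0)&28\\
(4^2)&(3,1)&(3,1)&28\\
(3^2,1^2)&(2,2)&(0,0)&28\\
(3^2,1^2)&(2,0)&(2,0)&26\\
(3,2^2,1)&(2,1)&(1,0)&27\\
(3,1^5)&(2,0)&(0,0)&28\\
(2^4)&(1,1)&(1,1)&28\\
(2^2,1^4)&(1,0)&(1,0)&28\\
(1^8)&(0,0)&(0,0)&32\\
\hline
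\end{array}\\[0.3em]
\mbox{Table 1}
\end{array}
$$
We always have $\sigma(e)>24$. This proves Lemma~\ref{integrable} on $\fl_-$. The
assertion on $\cY$ follows, because $\cY$ is locally the product of $\fl_-$ by a
smooth variety, with $\Delta$ depending only on the first factor.
\vskip1em

$\bullet$ The ideal $I$ in degree $3$ for $(\spl_6,\syp_6)$. We claim that the
$21$ coordinates of $[X,Y]$ have no linear syzygy. By bihomogeneity, it is enough
to show that a linear map $\xi:\fp\to\fk$ such that $[\xi(X),X]=0$ for all $X$ is
zero.

Taking $X$ generic in a Cartan subspace, we see that $\xi$ maps every Cartan
subspace into its centralizer. In particular, $\xi(\fa)\subset\fm=\spl_2^3$.
Moreover, if $H\in\fa$, then $\xi(H)$ commutes with all the semisimple elements
of $\fp^H$, hence with $\fp^H$.

Let $H_i\in\fa$, $i=1,2,3$, be the diagonal matrix with entry $-2$ in position
$i$ and $1$ elsewhere. The space $\fp^{H_i}$ contains the $(-1)$-eigenspace of a
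subpair $(\spl_4,\syp_4)$, on which the two factors of $\fm$ other than the $i$-th
act faithfully. So $\xi(H_i)$ lies in the $i$-th factor of $\fm$. As
$H_1+H_2+H_3=0$, we get $\xi(H_i)=0$ for all $i$. Thus $\xi$ vanishes on $\fa$,
and in the same way on every Cartan subspace. This proves the claim.

Since $\dim\fp=14$, it follows that
$$
\dim(S/I)_3=\binom{30}{3}-21\cdot28=3472 .
$$

$\bullet$ The ideals $J$ and $J_0$ in degree at most $3$ for $(\spl_6,\syp_6)$.
In degree $2$, both have dimension $\dim\mathfrak{f}$. The part of $\Sigma$ of
weight $j$ and total degree $i+j$ is isomorphic to
$\Sym^i\fp\otimes\Sym^{i+3j}U$. So the part of $\Sigma_{>0}$ of total degree $3$
has dimension $105\cdot6+14\cdot8+10=752$, and
$$
\dim(P/J_0)_3=3472+752=4224 .
$$
On the other hand, $(P/J)_3$ has the same dimension as $A_3$, which is the
irreducible $\so_{12}$-module whose highest weight is three times a half-spin
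weight. By Weyl's formula, this dimension is also $4224$. Hence $J_3=(J_0)_3$.

\section{A final remark}

The question remains open for $(\spl_{2n},\syp_{2n})$, $n\geq4$: we do not know
whether $\cX(\fp)$ is reduced, nor whether $C(\fp)$ is normal or Cohen-Macaulay.
The method of Section~\ref{quasisplit} does not apply, because $\fm=\spl_2^n$ is
not abelian, and the Freudenthal module used in Section~\ref{ranktwo} is special
to $3\times3$ matrices. The obstruction of Proposition~\ref{nonreduced} is absent,
since $[X^2,Y]=X[X,Y]+[X,Y]X$ in an associative algebra.

\begin{thebibliography}{HJPS}

\bibitem[B]{B} M. Bulois, Irregular locus of the commuting variety of reductive
symmetric Lie algebras and rigid pairs, {\it Transform. Groups} 16 (2011);
arXiv:1009.0688.

\bibitem[CM]{CM} D. Collingwood and W. McGovern, {\it Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

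\bibitem[E]{E} D. Eisenbud, {\it Commutative algebra with a view toward algebraic
geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem[G]{G} V. Ginzburg, Isospectral commuting variety, the Harish-Chandra
$\mathcal{D}$-module, and principal nilpotent pairs, {\it Duke Math. J.} 161
(2012), 2023--2111.

\bibitem[GKK]{GKK} D. Greb, S. Kebekus and S. Kov\'acs, Extension theorems for
differential forms and Bogomolov-Sommese vanishing on log canonical varieties,
{\it Compos. Math.} 146 (2010), 193--219.

\bibitem[HK]{HK} K. Han and S. Kwak, Analysis on some infinite modules, inner
projection, and applications, {\it Trans. Amer. Math. Soc.} 364 (2012).

\bibitem[HJPS]{HJPS} M. Hochster, J. Jeffries, V. Pandey and A. K. Singh, When are
the natural embeddings of classical invariant rings pure?, {\it Forum Math.
Sigma} 11 (2023); arXiv:2210.09351.

\bibitem[IM]{IM} A. Iliev and L. Manivel, Severi varieties and their varieties of
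reductions, {\it J. Reine Angew. Math.} 585 (2005), 93--139.

\bibitem[K]{K} J. Koll\'ar, {\it Lectures on resolution of singularities}, Ann.
of Math. Studies 166, Princeton Univ. Press, 2007.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, The projective geometry of
Freudenthal's magic square, {\it J. Algebra} 239 (2001), 477--512.

\bibitem[L]{L} G. Laumon, Sur la cat\'egorie d\'eriv\'ee des
$\mathcal{D}$-modules filtr\'es, in {\it Algebraic geometry (Tokyo/Kyoto, 1982)},
Lecture Notes in Math. 1016, Springer, 1983, 151--237.

\bibitem[MP]{MP} M. Musta\c{t}\u{a} and M. Popa, Hodge ideals, {\it Mem. Amer.
Math. Soc.} 262 (2019).

\bibitem[NP]{NP} S. Nadimpalli and S. Pattanayak, Quotients of commuting schemes
associated to symmetric pairs, arXiv:2203.05341.

\bibitem[P1]{P1} D. Panyushev, The Jacobian modules of a representation of a Lie
algebra and geometry of commuting varieties, {\it Compositio Math.} 94 (1994),
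181--199.

\bibitem[P2]{P2} D. Panyushev, On the irreducibility of commuting varieties
associated with involutions of simple Lie algebras, {\it Funct. Anal. Appl.} 38
(2004), 38--44.

\bibitem[PY]{PY} D. Panyushev and O. Yakimova, Symmetric pairs and associated
commuting varieties, {\it Math. Proc. Cambridge Philos. Soc.} 143 (2007),
307--321.

\bibitem[R]{R} R. W. Richardson, Commuting varieties of semisimple Lie algebras
and algebraic groups, {\it Compositio Math.} 38 (1979), 311--327.

\bibitem[SY]{SY} H. Sabourin and R. W. T. Yu, On the irreducibility of the
commuting variety of a symmetric pair associated to a parabolic subalgebra with
abelian unipotent radical, arXiv:math/0407354.

\bibitem[S1]{S1} M. Saito, Modules de Hodge polarisables, {\it Publ. Res. Inst.
Math. Sci.} 24 (1988), 849--995.

\bibitem[S2]{S2} M. Saito, Mixed Hodge modules, {\it Publ. Res. Inst. Math. Sci.}
26 (1990), 221--333.

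\bibitem[SeY]{SeY} J. Sempliner and X. Yang, On the normality of the commuting
scheme, arXiv:2609.27360.

\bibitem[TY]{TY} P. Tauvel and R. W. T. Yu, {\it Lie algebras and algebraic
groups}, Springer, 2005.

\bibitem[Y]{Y} O. Yakimova, (Ir)Reducibility of some commuting varieties
associated with involutions, arXiv:math/0504145.

\end{thebibliography}

\end{document}
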